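\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Gh}{\widehat G}

\title{Graphs of Thickness $t$ are Almost $(6t-2)$-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has thickness at most $t$ if it is the union of $t$ planar graphs. The generalized Earth--Moon problem asks how many colors such graphs need. For $t\ge3$, a complete graph shows that $6t-2$ colors are necessary, and Euler's formula shows that $6t$ suffice. We prove that the complete graph gives the right answer up to a vanishing fraction of a single color class: as $t\to\infty$, every $n$-vertex graph of thickness at most $t$ has a proper $(6t-2)$-coloring of all but $o(n/t)$ of its vertices. Consequently, the smallest independence ratio of such graphs is $1/(6t-2+o(1))$. Moreover, for every $L$ and all large $t$, such graphs with at most $Lt$ vertices are $(6t-2)$-colorable. All three statements fail for graphs that merely satisfy Euler's edge bound in every subgraph.
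\end{abstract}

\section{Introduction}

We give an asymptotic solution of the Earth--Moon problem for many layers. After an example and some background, we state the results and explain which parts of the proof build on earlier work.

\paragraph{A Tangible Example.}
Suppose that each country owns one connected territory on each of $t$ planets. We want to print an atlas in which every country has a single color, and countries with a common border on some planet have different colors. The borders on one planet form a planar graph, so we have to color a union of $t$ planar graphs.

\paragraph{Historic Background.}
The least number of planar graphs with union $G$ is the \emph{thickness} of $G$~\cite{Tutte}. Let $\chi_t$ be the largest chromatic number of a graph of thickness at most $t$. The Four Color Theorem says that $\chi_1=4$. In 1959, Ringel~\cite{Ringel} asked for $\chi_2$. Here complete graphs give only the lower bound $8$, but Sulanke found a graph of thickness two on eleven vertices that needs nine colors~\cite{Gardner}. Recently, Szeider~\cite{Szeider} showed that nine colors suffice for graphs of thickness two and independence number two.

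For $t\ge 3$, the classical bounds are
\[
6t-2\ \le\ \chi_t\ \le\ 6t .
\]
The lower bound holds because $K_{6t-2}$ has thickness $t$~\cite{AG,BH}. The upper bound holds because every subgraph has average degree below $6t$. We refer to~\cite{Gethner,Hutchinson,JR} and~\cite[Section~9]{Wood} for accounts of this gap.

\paragraph{Relation to Geometric Thickness.}
For \emph{geometric thickness}, the $t$ planar graphs must be drawn with straight edges on a common point set. F\"orster, Kindermann, Miltzow, Parada, Terziadis, and Vogtenhuber~\cite{FKMPTV}, who trace the subject back to Ringel's question, showed that deciding the geometric thickness of multigraphs is $\exists\mathbb R$-complete. Our upper bounds hold for geometric thickness as well. However, two known results together show that the constant $6$ is not the right one there.

Cliques in a graph of geometric thickness $t$ have at most $5.646\,t$ vertices~\cite{DEH}. Kelly and Postle~\cite{KP} found an $\eta>0$ such that, for large $\kappa$, a $\kappa$-critical graph with clique number $\omega\le\kappa-\log^{10}\kappa$ has average degree at least $(1+\eta)(\kappa-1)-\eta\omega-1$. Hence $(6-\delta)t$ colors suffice in the straight-line setting, for some $\delta>0$ and all large $t$. For thickness itself this argument gives nothing, since cliques can be almost as large as the average degree.

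\paragraph{Motivation.}
The graph $K_{6t-1}$ exceeds Euler's bound for $t$ layers by exactly one edge. So edge counting alone cannot show that $6t-2$ colors suffice. Take two copies of $K_{6t-1}$, remove an edge $xy$ from one and $x'y'$ from the other, identify $x$ with $x'$, and add the edge $yy'$. This graph, due to Haj\'os~\cite{Hajos}, needs $6t-1$ colors. Yet any $s\ge3$ of its vertices span at most $t(3s-6)$ edges. In a disjoint union of such graphs, $6t-2$ colors leave about $n/(12t)$ vertices uncolored. We have to use the topology of the layers to exclude this obstruction and all others like it.

\subsection{Results and Related Problems}

All graphs are finite and simple, and all colorings are proper. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a $t_0$ such that, for $t\ge t_0$, every $n$-vertex graph of thickness at most $t$ becomes $(6t-2)$-colorable after deleting at most $\varepsilon n/t$ vertices.
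\end{theorem}

No relation between $n$ and $t$ is assumed. An average color class has about $n/(6t)$ vertices, so dropping classes from a coloring with $6t$, or even $6t-1$, colors does not give this bound. The number $6t-2$ is optimal: with one color fewer, disjoint copies of $K_{6t-2}$ require $n/(6t-2)$ deletions. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. It falls short of the exact statement $\chi_t=6t-2$, and it says nothing about $t=2$.

\paragraph{Independent Sets.}
Taking a largest color class determines the worst ratio of order to independence number up to an additive $o(1)$.

\begin{corollary}\label{cor:ind}
Every $n$-vertex graph of thickness at most $t$ has an independent set of size at least $n/(6t-2+o(1))$, where $o(1)\to0$ as $t\to\infty$. Disjoint copies of $K_{6t-2}$ show that this is tight up to the $o(1)$ term.
\end{corollary}

\paragraph{Small Graphs.}
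Sulanke's graph has only three vertices more than the largest complete graph of thickness two. Choosing $\varepsilon<1/L$ shows that nothing comparable exists for many layers.

\begin{corollary}\label{cor:small}
For every $L$ and all sufficiently large $t$, every graph of thickness at most $t$ with at most $Lt$ vertices is $(6t-2)$-colorable.
\end{corollary}

\paragraph{Forests of Large Sets.}
In a $(6t-2)$-coloring, every set of $6t-1$ vertices contains two vertices of the same color. Our basic tool says that such demands never conflict when the sets are arranged like a forest. It holds for every $t$, and the Haj\'os graph above violates its conclusion.

\begin{theorem}\label{thm:forest}
Let $G$ have thickness at most $t$. Let $Q_1,\dots,Q_m$ be sets of $6t-1$ vertices each, whose vertex--set incidence graph is a forest. Then one can choose a pair $e_i\subseteq Q_i$ for every $i$ such that each component of the graph with edges $e_1,\dots,e_m$ is an independent set of $G$.
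\end{theorem}

The proof is in Section~\ref{sec:forest}.

\subsection{Coloring with Almost as Many Colors as the Degree}

The outline of Section~\ref{sec:main} follows Reed~\cite{Reed} and Molloy and Reed~\cite{MR}. We separate near-cliques from vertices with sparse neighborhoods. A random partial coloring then repeats colors around the sparse vertices. Kelly and Postle~\cite{KP} used this approach for graphs of bounded average degree without very large cliques. Identifying two vertices in order to save a color goes back to the proof of the Five Color Theorem.

The new part is the treatment of the largest cliques in Section~\ref{sec:ports}. Suppose that we give two vertices the same color to relieve one clique. Together they may be adjacent to all of a second clique, which then needs relief as well, and so on. We show that every clique in such a chain lies in a triangulation with $6t-1$ vertices in almost every layer. These triangulations separate the plane, which produces the forest needed for Theorem~\ref{thm:forest}.

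\section{Almost All Vertices Can Be Colored}\label{sec:main}

We first locate the near-cliques and state a partition lemma for them, whose proof is deferred to Section~\ref{sec:ports}. Then we remove the near-cliques and color the rest.

\paragraph{Conventions.}
Let $k=6t-2$. Fix a partition of the edges of $G$ into planar \emph{layers} $G_1,\dots,G_t$. We use two facts throughout:
\begin{gather}
\text{any $s$ vertices span at most } 3ts=(k+2)s/2 \text{ edges},\label{eq:euler}\\
\binom{k+1}{2}=t(3k-3)+1.\label{eq:one}
\end{gather}
Here $3k-3$ is the number of edges of a maximal planar graph on $k+1$ vertices.

Fix an integer $r\ge2$. We show that, for large $t$, all but $11n/(rk)$ vertices can be colored with $k$ colors. Asymptotic notation refers to $t\to\infty$. It may depend on $r$, but never on $G$. We write $k^{o(1)}$ for upper bounds that are polynomial in $\log k$. To \emph{discard} a vertex is to decide that it stays uncolored; the vertex remains in $G$. Put
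\[
C=\lceil\log^4k\rceil,\qquad \sigma=C^{10},\qquad p=C^{-4}.
\]

\paragraph{Bounding the Degrees.}
Vertices of degree below $k$ can be removed one by one and colored greedily at the end. After this, the \emph{excesses} $d(v)-k$ are non-negative, and their sum is at most $2n$ by~\eqref{eq:euler}. So at most $4n/(rk)$ vertices have degree above $rk$. We delete these, and again remove vertices of degree below $k$. From now on, $G$ has at most $n$ vertices and
\[
k\le d(v)\le rk\quad\text{for all }v,\qquad \sum_v (d(v)-k)\le 2n .
\]

\subsection{Near-Cliques}

A vertex is \emph{low} if its excess is at most $C$. A low vertex is \emph{typical} if at most $k/100$ of its neighbors are not low. At most $2n/C$ vertices are not low, and their degrees sum to at most $2nk/C+2n$. Hence only $O(n/C)$ vertices are not typical.

A typical vertex $v$ is \emph{dense} if its closed neighborhood $N[v]$ contains at most $\sigma k$ non-adjacent pairs. For such a $v$, let $A(v)$ consist of the low vertices of $N[v]$ with at most $200\sigma$ non-neighbors in $N[v]$. Then
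\begin{equation}\label{eq:A}
0.98k\le |A(v)|\le k+C+1,\qquad |N[u]\,\triangle\,N[v]|\le 400\sigma+C\quad\text{for all }u\in A(v).
\end{equation}
Choose a maximal family of dense vertices $v_1,\dots,v_m$ for which the sets $A_i=A(v_i)$ are pairwise disjoint. Thus $m\le 2n/k$.

Let $B_i$ consist of the vertices of $N[v_i]$ with at least $0.9k$ neighbors in $A_i$. Every other vertex of $N[v_i]$ has at least $0.07k$ non-neighbors in $N[v_i]$, so $|N[v_i]\setminus B_i|\le30\sigma$. By~\eqref{eq:A}, we have $A_i\subseteq B_i$, and each vertex of $A_i$ has only $k^{o(1)}$ neighbors outside $B_i$.

Call a vertex \emph{big} if its degree is at least $1.1k$. A vertex of degree $d$ lies in at most $d/(0.9k)$ of the sets $B_i$. So a vertex that is not big lies in at most one. The degrees of the big vertices sum to at most $22n$. We \emph{abandon} the index $i$ if $B_i$ has more than $C$ big vertices, or if its other vertices have total excess above $Ck$. This affects $O(n/(Ck))$ indices.

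Consider any other index $i$. A vertex of $B_i$ is \emph{light} if it has at most $k^{0.7}$ neighbors outside $B_i$. Light vertices are not big, and all vertices of $A_i$ are light. The number of neighbors of $u\in B_i$ outside $B_i$ is at most its excess, plus $30\sigma$, plus its number of non-neighbors in $N[v_i]$. Summed over the vertices that are not big, this is at most $k^{1+o(1)}$. Hence all but $k^{0.3+o(1)}$ vertices of $B_i$ are light.

A \emph{cheap pair} consists of two non-adjacent vertices of $B_i$, neither of them big and at least one of them light. Greedily choose a family $M_i$ of disjoint cheap pairs. If it reaches size $2C+2$, stop and call $i$ \emph{easy}. Otherwise $M_i$ is maximal, and we call $i$ \emph{hard}. In both cases, let $K_i$ be the set of light vertices of $B_i$ that lie in no pair of $M_i$. Note that $K_i$ is disjoint from $B_j$ for all $j\ne i$.

\paragraph{Cores and Hubs.}
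If $i$ is hard, then $K_i$ is a clique, which we call a \emph{core}. A vertex of $G$ that lies in no core is a \emph{hub}. A set \emph{covers} a core $K$ if all but at most $k^{0.8}$ vertices of $K$ are adjacent to a hub in that set.

\begin{observation}\label{obs:core}
Every core $K$ satisfies $k+1-k^{0.31}\le|K|\le k$. Among any pairwise disjoint sets that each cover $K$, all but $k^{o(1)}$ contain a hub adjacent to all of $K$.
\end{observation}

\begin{proof}
Let $K=K_i$. The lower bound follows from the count of light vertices, and the upper bound from~\eqref{eq:one}. As $M_i$ is maximal, a vertex of $B_i\setminus K$ is adjacent to all of $K$ unless it is big or lies in a pair of $M_i$. So each vertex of $A_i\cap K$ has only $k^{o(1)}$ neighbors among the hubs that are not adjacent to all of $K$. On the other hand, the hubs of a covering set send at least $|A_i\cap K|/2$ edges to $A_i\cap K$.
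\end{proof}

The next lemma contains all the topology that we need. Its classes are sets of vertices that will share a color.

\begin{lemma}\label{lem:partition}
There is a partition $\Pa$ of $V(G)$ into independent sets of size $O(1)$ with the following properties.
\begin{enumerate}
\item[(a)] For every core, at most $k+1$ classes meet or cover it. For all but $3m/r$ cores, at most $k$ do.
\item[(b)] Each class $Z$ with $|Z|>1$ owns at least one and at most $O(1)$ cores, and no core has two owners. The vertices of $Z$ that are not hubs lie in these cores. In all but $k^{0.85}$ layers, $Z$ together with these cores induces a connected subgraph.
\item[(c)] Every hub in a class of size greater than one covers some core by itself.
\end{enumerate}
\end{lemma}

\subsection{Removing the Near-Cliques}

\paragraph{Construction.}
We enlarge some classes so that most of each $K_i$ can be colored last. Steps 2--4 concern only indices that have not been abandoned at that point.

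\begin{enumerate}
\item \emph{Base classes.} Let $i$ be easy. A vertex in a pair of $M_i$ is a hub with fewer than $0.2k$ neighbors outside $A_i$. By Lemma~\ref{lem:partition}(c), it is a singleton of $\Pa$. We turn every pair of $M_i$ into one class. Such a class neither meets nor covers a core. The classes of the resulting partition are the \emph{base classes}. From each core that is met or covered by $k+1$ classes, we discard one singleton. This discards at most $6n/(rk)$ vertices.

\item \emph{Witnesses.} For hard $i$, the \emph{candidates} are the undiscarded singletons in $A_i\cap K_i$. For easy $i$, they are the vertices of $A_i\cap K_i$ that are adjacent to both ends of at least $C+1$ pairs of $M_i$. There are at least $k/3$ candidates. In the easy case this follows from Markov's inequality, since each vertex of $B_i$ is adjacent to at least $89\%$ of $A_i$.

Choose $C+1$ candidates of each index uniformly at random as its \emph{witnesses}. We abandon every index that has a witness adjacent to a witness of another index. A candidate has $k^{o(1)}$ neighbors outside $B_i$, so we can fix a choice that abandons at most $mk^{-0.9}$ indices.

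\item \emph{Selection.} Let $u$ be a witness of a hard index $i$. An undiscarded base class is \emph{foreign} to $u$ if it meets $N(u)$ but neither meets nor covers $K_i$. The witness $u$ \emph{selects} $C+1$ foreign classes, or all of them if there are fewer. By Step~2, no witness of a remaining index is selected.

There are at most $m(C+1)^2$ selections. We discard all classes that are selected for more than $C^3$ indices, which costs $o(n/k)$ vertices. We also abandon each index $i$ for which $K_i$ contains more than $k^{0.1}$ vertices of selected classes. Steps 2 and 3 together abandon at most $mk^{-0.09}$ indices.

\item \emph{Followers.} For each hard index $i$ and each undiscarded class $Z$ selected by one of its witnesses, we add to $Z$ one vertex of $K_i$, called a \emph{follower}. We require it to be a singleton that is not discarded, selected, or a witness, and to have no neighbor in the current set $Z$.

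Such a vertex exists. Since $Z$ does not cover $K_i$, more than $k^{0.8}$ vertices of $K_i$ are adjacent to no hub of $Z$. The $O(C^3)$ other vertices of $Z$ are light vertices of other cores, so each has at most $k^{0.7}$ neighbors in $K_i$. The remaining requirements exclude $O(k^{0.1})$ vertices.
\end{enumerate}

All classes are still independent. Let $Y$ be the set of undiscarded singletons that lie in some $K_i$ with $i$ not abandoned. Let $\Gh$ be the graph whose \emph{nodes} are all other undiscarded classes. Two nodes are adjacent if $G$ has an edge between them. Coloring a node means giving that color to all of its vertices.

\begin{claim}\label{cl:extend}
Every $k$-coloring of a subset of the nodes of $\Gh$ extends to $Y$ and to the followers in the uncolored nodes.
\end{claim}

\begin{proof}
We treat the indices that are not abandoned one at a time. Let $A'$ be the set of common neighbors of the witnesses of $i$ in $A_i\cap Y$. By~\eqref{eq:A} and Step~3, we have $|A_i\setminus A'|=O(k^{0.1})$.

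First, color the vertices in question that lie in $K_i\setminus A'$ and are not witnesses. Each has degree below $1.1k$ and at least $0.8k$ uncolored neighbors in $A'$. Next, color $A'$. Each of its vertices is low and has $C+1$ uncolored witnesses as neighbors. It remains to show that a witness $u$ sees at most $k-1$ colors.

If $i$ is easy, then the at most $k+C$ neighbors of $u$ include $C+1$ disjoint pairs, each carrying at most one color.

If $i$ is hard, consider the undiscarded base classes that meet $N[u]$ and were not selected by $u$. There are at most $k$ of them. If $u$ selected $C+1$ classes, this holds because $u$ is low. Otherwise it holds by Lemma~\ref{lem:partition}(a) and Step~1. Each of these classes carries at most one color, and one of them is the uncolored class $\{u\}$. A class selected by $u$ is either uncolored or has the color of its follower in $K_i$, and the base class of that follower has already been counted.
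\end{proof}

Merging vertices can increase the thickness. However, it almost preserves~\eqref{eq:euler}.

\begin{claim}\label{cl:sparse}
Every set $U$ of nodes spans at most $3t|U|+o(n)$ edges of $\Gh$.
\end{claim}

\begin{proof}
Call a vertex \emph{negligible} if it is a light vertex of some $B_i$ with $i$ not abandoned. For each such $i$, only $O(k^{0.1})$ negligible vertices lie outside $Y$, and each has at most $2k^{0.7}$ neighbors outside $Y$. So edges of $G$ at negligible vertices account for $o(n)$ edges of $\Gh$, and we ignore them. Note that all followers are negligible.

Call a base class \emph{irregular} if it is a cheap pair of an abandoned index, or if it owns the core of an abandoned index. Only indices abandoned in Steps 2 and 3 matter here, so the irregular classes contain $o(m)$ vertices in total.

Consider any other node with at least two non-negligible vertices. Its base class $Z$ belongs to $\Pa$, and the cores owned by $Z$ consist of negligible vertices. In every layer in which $Z$ and its cores induce a connected subgraph, we contract this subgraph. By Lemma~\ref{lem:partition}(b), there are at most $m$ such classes, and their subgraphs are disjoint.

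After the contractions, layer $c$ is still planar. In it, the non-negligible vertices of the nodes in $U$ have become at most $|U|+z_c$ vertices, where
\[
\sum_c z_c\le t\cdot o(m)+O(m)\,k^{0.85}=o(n).
\]
Layer $c$ contributes at most $3(|U|+z_c)$ edges, and the claim follows.
\end{proof}

\subsection{Coloring the Remaining Graph}

A vertex is \emph{merged} if its class is not a singleton. There are $O(C^2m)$ merged vertices, with total degree $O(C^2n)$. A typical vertex $v$ that forms a singleton node of $\Gh$ is \emph{safe} if
\begin{enumerate}
\item[(i)] more than $C$ of its neighbors lie in $Y$ or are discarded, or
\item[(ii)] its neighbors that are singleton nodes contain at least $\sigma k/2$ non-adjacent pairs.
\end{enumerate}
Let $X$ be the set of nodes that are not safe.

\begin{claim}\label{cl:X}
$|X|=O(n/C)$.
\end{claim}

\begin{proof}
It suffices to count the typical singletons $v\in X$. If $v$ is not dense, then it has more than $\sigma/4$ merged neighbors, as (i) and (ii) both fail. There are $O(C^2n/\sigma)$ such vertices.

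If $v$ is dense, then $A(v)$ meets some $A_i$ by maximality. By~\eqref{eq:A}, the vertex $v$ is adjacent to all but $k^{o(1)}$ vertices of $A_i$. Since (i) fails, $i$ is abandoned. The vertices of $A_i$ are low, so at most $2k$ vertices $v$ arise from one index. Finally, only $O(n/(Ck))$ indices are abandoned.
\end{proof}

For a node $Z$, put
\[
x(Z)=\max\{0,\,d_{\Gh}(Z)-k\},\qquad s(Z)=\bigl\lceil \sqrt C+3p\,x(Z)\bigr\rceil .
\]
We have $x(Z)=O(C^3k)$ and $\sum_Z x(Z)=O(C^2n)$. Hence $s(Z)\le k/2$, and Claim~\ref{cl:X} gives $\sum_{Z\in X}s(Z)=o(n)$.

\begin{claim}\label{cl:order}
All but $o(n/k)$ nodes of $X$ can be ordered so that each node $Z$ has at most $k-s(Z)$ earlier neighbors.
\end{claim}

\begin{proof}
Start with $U=X$, and let $d_U$ denote degrees in $\Gh[U]$. If some $Z\in U$ has $d_U(Z)\le k-s(Z)$, remove it from $U$ and put it in front of the nodes ordered so far. Otherwise we are \emph{stuck}, and we remove an arbitrary node without ordering it.

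Whenever we are stuck, all terms of the sum $\Phi=\sum_{Z\in U}\bigl(d_U(Z)-k+s(Z)\bigr)$ are positive integers. By Claim~\ref{cl:sparse},
\[
\Phi\le 2|X|+o(n)+\sum_{Z\in X}s(Z)=o(n).
\]
The removed node has at least $k/2$ neighbors in $U$, and each of their terms decreases or disappears. So $\Phi$ drops by at least $k/2$ before we are stuck again.
\end{proof}

\paragraph{A Random Partial Coloring.}
Every singleton node receives each \emph{mark} $\alpha\in\{1,\dots,k\}$ independently with probability $p/k$. A marked node is colored with its smallest mark, provided that no neighbor has this mark. This coloring is proper.

\begin{claim}\label{cl:random}
Each of the following holds with probability at least $1-k^{-2}$.
\begin{enumerate}
\item[(a)] For a given safe vertex $v$ of type (ii), more than $C$ colors appear twice among the neighbors of $v$.
\item[(b)] A given ordered node $Z$ has fewer than $k$ neighbors that are earlier or marked.
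\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $M\ge\sigma k/2$ be the number of pairs in (ii). Weight each vertex by the number of these pairs that contain it. The weights are at most $2k$, and the expected total weight of the marked vertices is at most $2pM$. By Chernoff's bound, with probability $1-e^{-\Omega(\sigma)}$, at least $M/2$ pairs receive no mark at all.

Now expose the marks in the order $\alpha=1,\dots,k$. Let $\{u,w\}$ be a pair with no mark below $\alpha$. Consider the event that $u$ and $w$ receive the mark $\alpha$, and no other vertex of $N(v)\cup N(u)\cup N(w)$ does. Its probability is at least $(p/k)^2(1-p/k)^{3rk}\ge p^2/(2k^2)$, and it causes both $u$ and $w$ to be colored $\alpha$. These events are disjoint for different pairs.

So, while $M/2$ pairs are unmarked, each step repeats its color in $N(v)$ with conditional probability at least $p^2\sigma/(8k)=C^2/(8k)$. A binomial variable with mean $C^2/8$ is at most $C$ with probability $e^{-\Omega(C^2)}$. This proves (a).

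(b) Let $Z$ have $\beta\le k-s(Z)$ earlier neighbors. It has at most $k+x(Z)-\beta$ other neighbors, each marked independently with probability at most $p$. By Chernoff's bound, with probability $1-e^{-\Omega(\sqrt C)}$, the number in question is at most
\[
\beta+2p\bigl(k+x(Z)-\beta\bigr)+\tfrac12\sqrt C\ \le\ k-(1-2p)s(Z)+2p\,x(Z)+\tfrac12\sqrt C\ <\ k.\qedhere
\]
\end{proof}

Fix an outcome in which Claim~\ref{cl:random} fails for at most $n/k^2$ nodes. Skipping these nodes, we greedily color first the uncolored ordered nodes, in their order, and then the uncolored safe vertices. The former is possible by Claim~\ref{cl:random}(b). The latter is possible because a safe vertex is low, and so sees at most $k-1$ colors by (i) or by Claim~\ref{cl:random}(a).

Only $o(n/k)$ nodes stay uncolored. By Claim~\ref{cl:extend}, each of them costs only the $O(1)$ vertices of its base class. In total, we lose at most
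\[
\frac{4n}{rk}+\frac{6n}{rk}+o\Bigl(\frac nk\Bigr)\le\frac{11n}{rk}
\]
vertices. As $r$ was arbitrary, this proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:partition}.

\section{Forests of Large Sets}\label{sec:forest}

In this section, $t$ is arbitrary, $k=6t-2$, and $G$ is any graph of thickness at most $t$. We derive Theorem~\ref{thm:forest} from the following lemma.

\begin{lemma}\label{lem:identify}
Let $K$ be a clique with $k$ vertices, and let $x$ be a vertex outside $K$. Then there is a vertex $y\in K$, not adjacent to $x$, such that deleting $K\setminus\{y\}$ and identifying $x$ with $y$ yields a graph of thickness at most $t$.
\end{lemma}

\begin{proof}
For each layer $c$, let $X_c$ be the component of $G_c-K$ that contains $x$. Contract $X_c$ into $x$ and delete the other components of $G_c-K$. This gives $t$ planar graphs on $K\cup\{x\}$. By~\eqref{eq:one}, their union is not complete. So some $y\in K$ has, in every layer $c$, no edge to $X_c$.

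After deleting $K\setminus\{y\}$, the vertices $x$ and $y$ therefore lie in different components of every layer. Identifying them keeps every layer planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We use induction on the number of sets. As the incidence graph is a forest, some set $Q$ has a vertex $x$ such that $Q\setminus\{x\}$ is disjoint from all other sets.

If $Q\setminus\{x\}$ contains a non-adjacent pair, we choose this pair and apply induction to the other sets. The pair forms a component by itself.

Otherwise $Q\setminus\{x\}$ is a clique with $k$ vertices. We apply Lemma~\ref{lem:identify} and choose the pair $\{x,y\}$. Then we apply induction to the other sets in the reduced graph. The identified vertex has all remaining neighbors of $x$ and of $y$. So its component is still independent when we replace it by $x$ and $y$.
\end{proof}

\section{Ports and the Partition Lemma}\label{sec:ports}

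We return to the setting of Section~\ref{sec:main} and prove Lemma~\ref{lem:partition}. For a core $K$, put $q(K)=k+1-|K|$. By Observation~\ref{obs:core}, we have $1\le q(K)\le k^{0.31}$.

\paragraph{Ports.}
A \emph{port set} of a core $K$ in layer $c$ is a set $\Pi$ of $q(K)$ hubs such that $G_c$ has $3k-3$ edges inside $K$ or between $K$ and $\Pi$. These edges form a maximal planar graph on $K\cup\Pi$ in which $\Pi$ is independent. In a maximal planar graph, the neighbors of each vertex induce a connected subgraph. Hence removing an independent set leaves it connected. In particular, $G_c[K]$ is connected, and every \emph{port} in $\Pi$ has an edge to $K$ in layer $c$.

Below, we fix at most one port set for each core and layer. Let $F_c$ be the bipartite graph between cores and hubs that joins each core to its fixed ports in layer $c$.

\begin{lemma}\label{lem:forestF}
The graph $F_c$ is a forest. Moreover, let $K$ be a core with $G_c[K]$ connected, and let $S$ be a connected subgraph of $F_c$ that does not contain $K$. Then at most one hub of $S$ has an edge to $K$ in layer $c$.
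\end{lemma}

\begin{proof}
Let $K'$ be a core with a port set in layer $c$. No path in $G_c-K'$ joins two of its ports. Indeed, a shortest such path has no port in its interior. Contracting it to an edge would add an edge to a maximal planar graph.

A cycle of $F_c$ through $K'$ would yield such a path, so $F_c$ is a forest. For the second statement, suppose that two hubs $a,b$ of $S$ have edges to $K$ in layer $c$. The path from $a$ to $b$ in $S$ starts with $a,K',a'$ for some core $K'$. The rest of this path leads from $a'$ to $b$, and $G_c[K]$ leads from $b$ back to $a$. This joins the ports $a'$ and $a$ in $G_c-K'$, a contradiction.
\end{proof}

\paragraph{Clusters and Poles.}
We now collect in advance all cores that may need relief during $r$ rounds of merging, whichever pairs are merged. For $0\le i\le r$, put $\tau_i=k^{0.8+i/(20r)}\le k^{0.85}$. We define families of cores $\emptyset=\F_0\subseteq\F_1\subseteq\dots\subseteq\F_r$, and we fix the port sets of a core when it first appears.

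An \emph{$i$-cluster} is a set of at most $\log k$ elements, each a hub or a core of $\F_i$, that induces a connected subgraph of $F_c$ for all but at most $\tau_i$ layers $c$. For example, a single hub is an $i$-cluster. A core $K\notin\F_i$ is added to $\F_{i+1}$ if there are $q(K)$ pairwise disjoint $i$-clusters that each cover $K$. We then say that $K$ has \emph{level} $i$.

For such a core we fix $q(K)$ such clusters and call them its \emph{poles}. If a pole contains a hub adjacent to all of $K$, we replace the pole by that hub. By Observation~\ref{obs:core}, all but $k^{o(1)}$ poles are now single hubs adjacent to all of $K$. In every layer in which $K$ has a port set with one hub from each pole, we fix one such set.

\begin{lemma}\label{lem:ports}
Let $K$ be a core of level $i$.
\begin{enumerate}
\item[(a)] $K$ has a fixed port set in all but $k^{o(1)}\tau_i$ layers.
\item[(b)] Let $i\le j\le r$, and let $Z$ be a $j$-cluster that covers $K$ and does not contain $K$. Then $Z$ \emph{absorbs} some pole $P$ of $K$, meaning that the hubs of $P\setminus Z$ send at most $k^{o(1)}\tau_j$ edges to $K$.
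\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=q(K)$. Given any $q$ disjoint clusters that cover $K$, form a graph $H$ as follows. Take all edges inside $K$. For each cluster and each vertex of $K$ adjacent to one of its hubs, add one edge witnessing this. Observation~\ref{obs:core}, the bound $q^2\le k^{0.62}$, and~\eqref{eq:one} give
\begin{equation}\label{eq:H}
|E(H)|\ \ge\ \binom{|K|}2+q|K|-k^{o(1)}\tau_0\ \ge\ t(3k-3)-k^{o(1)}\tau_0 .
\end{equation}

(a) Form $H$ from the poles. It has $k+k^{o(1)}$ vertices, so every layer contains at most $3k+k^{o(1)}$ of its edges. In all but $k^{o(1)}\tau_i$ layers, every pole is connected in $F_c$. In such a layer, we can contract each pole, including the vertices of its cores, to a single vertex. The edges of $H$ in this layer then become distinct edges of a planar graph on $k+1$ vertices, so there are at most $3k-3$ of them.

By~\eqref{eq:H}, equality holds in all but $k^{o(1)}\tau_i$ of these layers. In a layer with equality, the contracted edges form a maximal planar graph in which the poles are independent. Hence $G_c[K]$ is connected. By Lemma~\ref{lem:forestF}, exactly one hub of each pole has edges to $K$ in this layer. These hubs form a port set.

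(b) Let $R$ be the set of hubs in $Z$ or in a pole. Let $E$ be the number of edges of $G$ inside $K$ or between $K$ and $R$. Each layer contributes at most $3k+k^{o(1)}$ to $E$. Call a layer \emph{good} if $K$ has a fixed port set in it, and $Z$ and all poles are connected in $F_c$. All but $k^{o(1)}\tau_j=o(k)$ layers are good.

Suppose that $Z$ is disjoint from all poles. By Lemma~\ref{lem:forestF}, at most $q+1$ hubs of $R$ have edges to $K$ in a good layer. So a good layer contributes at most $3(k+2)-6=3k$, and $E\le3kt+o(k)$. But~\eqref{eq:H} and the edges from $Z$ give
\[
E\ge t(3k-3)+k-o(k)=3kt+3t-o(k),
\]
a contradiction.

So $Z$ meets a pole $P$, and $Z\cup P$ is connected in every good layer. By Lemma~\ref{lem:forestF}, the port from $P$ is the only hub of $Z\cup P$ with edges to $K$ in such a layer. The same would hold for a second pole met by $Z$, joining two ports in $F_c-K$. So $Z$ meets no other pole. A good layer thus contributes at most $3k-3$, and
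\[
E\le t(3k-3)+k^{o(1)}\tau_j .
\]
Now apply~\eqref{eq:H} to the poles with $P$ replaced by $Z$. This accounts for $t(3k-3)-k^{o(1)}\tau_0$ of the $E$ edges without using any edge at $P\setminus Z$.
\end{proof}

Every pole sends at least $k/2$ edges to $K$. Hence two disjoint clusters cannot absorb the same pole. Also, a cluster that absorbs $P$ contains the port from $P$ in all but $k^{o(1)}\tau_j$ layers, because a port in $P\setminus Z$ has an edge to $K$ in its layer.

\paragraph{Choosing the Pairs.}
A layer is \emph{suitable} for $K\in\F_r$ if $K$ has a fixed port set in it, and each of these ports has at least $k^{0.9}$ neighbors in $K$ in the whole graph $G$. Only $k^{o(1)}$ hubs in the poles of $K$ have fewer neighbors, and each of them is a port of $K$ in fewer than $k^{0.9}$ layers. By Lemma~\ref{lem:ports}(a), all but $o(t)$ layers are suitable for $K$.

By averaging, some layer $c_0$ is suitable for all but $o(m)$ cores of $\F_r$. Call the cores for which it is suitable \emph{eligible}. For an eligible core $K$, let $Q(K)$ consist of $K$ and its ports in layer $c_0$. A cluster that absorbs a pole of $K$ contains that pole's port in $Q(K)$, since $k^{0.9}>k^{0.85+o(1)}$.

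Each $Q(K)$ has $k+1$ vertices. As $F_{c_0}$ is a forest and the cores are disjoint, the incidence graph of these sets is a forest. Theorem~\ref{thm:forest} gives pairs $e(K)\subseteq Q(K)$. They form a forest whose components are independent in $G$. Since $K$ is a clique, $e(K)$ contains at least one port.

\paragraph{Merging in Rounds.}
We merge the pair $e(K)$ only when $K$ needs it. This keeps the classes connected in most layers. At stage $i$, some eligible cores of $\F_i$ have been \emph{used}. Let $\Pa_i$ be the partition of $V(G)$ into the components formed by their pairs. A class \emph{owns} the used cores whose pairs it contains. For a class $Z$ that contains a hub, let $Z^+$ consist of its hubs and the cores that it owns. The sets $Z^+$ are pairwise disjoint. We maintain the invariant that
\[
\text{every $Z^+$ is an $i$-cluster with $O(1)$ elements.}
\]
At stage $0$ no core is used, and the invariant holds.

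Let $i<r$. A core $K$ is \emph{crowded} at stage $i$ if at least $q(K)$ classes of $\Pa_i$ cover it. It is \emph{new} if it is crowded for the first time.

\begin{claim}\label{cl:crowded}
If $K$ is unused and crowded at stage $i$, then $K\in\F_{i+1}$ and exactly $q(K)$ classes cover $K$. Each pole of $K$ is absorbed by $Z^+$ for one of these classes $Z$.
\end{claim}

\begin{proof}
The covering classes give disjoint $i$-clusters that do not contain $K$. So $K$ has level at most $i$. By Lemma~\ref{lem:ports}(b), each of these clusters absorbs a pole. Different clusters absorb different poles, and there are only $q(K)$ poles.
\end{proof}

Consider the pairs $e(K)$ of the new eligible cores. They form a forest on the classes of $\Pa_i$. By Claim~\ref{cl:crowded}, every port in $e(K)$ lies in a class that covers $K$. A class has $O(k)$ edges, so it covers $O(1)$ cores. An end of $e(K)$ inside $K$ lies in no other pair. So this forest has maximum degree $O(1)$.

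By repeatedly cutting off a lowest subtree with at least $r^2$ edges, we remove at most $m/r^2$ edges and leave components of size $O(1)$. We use the cores of the remaining edges, which defines $\Pa_{i+1}$.

To check the invariant, let $K$ be newly used, and let $Z\in\Pa_i$ contain a port in $e(K)$. Then $Z^+$ absorbs a pole of $K$, so $K$ is adjacent to $Z^+$ in $F_c$ for all but $k^{o(1)}\tau_i$ layers. Each new set $Z^+$ is assembled from $O(1)$ old ones and $O(1)$ such cores. Hence it is connected in all but $k^{o(1)}\tau_i\le\tau_{i+1}$ layers, as required.

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Each core is new at most once. So there is a stage $i<r$ with at most $m/r$ new cores. Let $\Pa=\Pa_i$. Its classes are independent. Their size bound and property (b) follow from the invariant. When a hub is first merged, its class is a singleton that covers a core, which gives (c).

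For (a), first let $K$ be used, and let $Z$ be a class that covers $K$. If $Z$ owns $K$, then $Z$ contains $e(K)$. Otherwise $Z^+$ absorbs a pole by Lemma~\ref{lem:ports}(b), so $Z$ contains a port in $Q(K)$. Thus every class that meets or covers $K$ meets $Q(K)$. As $e(K)$ lies in one class, at most $k$ classes meet $Q(K)$.

Now let $K$ be unused. Its vertices are singletons. If $K$ is not crowded at stage $i$, then at most $|K|+q(K)-1=k$ classes meet or cover it. If $K$ is crowded, then exactly $k+1$ do, by Claim~\ref{cl:crowded}. In this case $K$ is new at stage $i$, or it is a core of $\F_r$ that is not eligible, or its pair was cut at an earlier stage. The number of such cores is at most $m/r+o(m)+r\cdot m/r^2\le 3m/r$.
\end{proof}

\section{Conclusion}

We showed that, for many layers, $6t-2$ colors suffice up to a vanishing fraction of one color class. The main remaining task is to color the last vertices.

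\begin{question}\label{q:exact}
Is $\chi_t=6t-2$ for all sufficiently large $t$?
\end{question}

By Corollary~\ref{cor:small}, counterexamples would need a number of vertices that is superlinear in $t$. In our proof, the step that seems hardest to make exact is Claim~\ref{cl:order}. There, a few deletions let us color the vertices of high degree greedily, and hence prescribe which of them share a color. An exact proof would probably have to color these vertices by induction. It would then need identifications that preserve planarity in every layer, as in Lemma~\ref{lem:identify}.

An intermediate step would be a version of Corollary~\ref{cor:ind} with arbitrary vertex weights.

\begin{question}
Does every graph of thickness at most $t$ have fractional chromatic number at most $6t-2+o(1)$?
\end{question}

Finally, one may ask whether complete graphs are also asymptotically extremal for geometric thickness. In that setting, even the order of the largest complete graph is not known asymptotically~\cite{DEH,FKMPTV}.

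\end{document}
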